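\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bool}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\spar}{\mathrm{spar}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\MBS}{\mathrm{MBS}}
\newcommand{\FMBS}{\mathrm{FMBS}}
\newcommand{\PCC}{\mathrm{P}^{\mathrm{cc}}}
\newcommand{\ADT}{\mathrm{P}^{\land\text{-}\mathrm{dt}}}

\title{A short proof of log-rank and lifting for AND-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

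\begin{document}
\maketitle

\begin{abstract}
Let $f:\bool^n\to\bool$ be a boolean function whose real polynomial has $r$ monomials. Knop, Lovett, McGuire and Yuan proved that some set of $O(\log^5 r)$ variables meets all its non-constant monomials, and that $f(x\land y)$ has a deterministic protocol of cost $O(\log^5 r\cdot\log n)$. We give a one-page proof of the first statement, and lower the exponent in both from $5$ to $3$. Their lifting theorem for AND-functions follows at once.

The proof rests on one lemma, shown by a short induction: whether a fixed set is covered by a chosen subfamily of a few random, well-spread sets is a low-degree function of the choice. The only outside result needed for the hitting set bound is Markov's inequality for univariate polynomials.
\end{abstract}

\section{Introduction}

The log-rank conjecture of Lov\'asz and Saks~\cite{LS} asks whether the deterministic communication complexity $\PCC(F)$ of every total boolean function $F$ is polylogarithmic in the real rank of its matrix. One of the main test cases is the class of \emph{AND-functions} $f_\land(x,y)=f(x\land y)$, where $f:\bool^n\to\bool$ and $\land$ acts coordinatewise. Here the rank is the number of monomials of $f$, called its \emph{sparsity}. The conjecture thus becomes a question about sparse polynomials with boolean values.

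\paragraph{AND-functions.}
Buhrman and de Wolf~\cite{BW} settled the cases of monotone and of symmetric $f$. Knop, Lovett, McGuire and Yuan~\cite{KLMY} handled every $f$, at the price of a factor $\log n$. Their central theorem is that the non-constant monomials of a boolean function of sparsity $r$ have a hitting set of size $O(\log^5 r)$.

Their proof passes through monotone block sensitivity ($\MBS$), its fractional relaxation ($\FMBS$), and the two dual covering measures. A degree reduction gives $\MBS=O(\log^2 r)$. A rounding argument, which has to move between different inputs of $f$, gives $\FMBS=O(\MBS^2)$. Linear programming duality and a greedy algorithm then produce the hitting set.

\paragraph{Later work.}
Byramji, Jha, Kayal and Mittal~\cite{BJKM} asked whether these relations can be improved. They showed that the composition method, which bounds fractional block sensitivity in terms of degree~\cite{Tal,KT}, does not carry over to log-sparsity. The recent quantum--classical equivalence for AND-functions~\cite{BBCDL} builds on~\cite{KLMY} and quotes the exponent $5$. We are not aware of an earlier proof by a different route.

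\subsection{Main results}

Write $\spar(f)$ for the sparsity of $f$ and $\M(f)$ for the family of its non-constant monomials, viewed as subsets of $[n]$. A \emph{hitting set} for $\M(f)$ is a set that meets each of its members. Logarithms are in base $2$, and asymptotic bounds assume that their parameters are at least $2$. Put
\[
K(r)=4\log^2 r+4 .
\]

\begin{theorem}\label{thm:main}
If $f:\bool^n\to\bool$ has sparsity $r\ge1$, then $\M(f)$ has a hitting set of size at most $1+K(r)\ln r=O(\log^3 r)$.
\end{theorem}

An \emph{AND-decision tree} may query the conjunction of any set of input bits. Let $\ADT(f)$ be the least depth of such a tree for $f$.

\begin{theorem}[Log-rank]\label{thm:logrank}
For $f:\bool^n\to\bool$ and $r=\rank(f_\land)$, both $\ADT(f)$ and $\PCC(f_\land)$ are $O(\log^3 r\cdot\log n)$.
\end{theorem}

\begin{theorem}[Lifting]\label{thm:lifting}
For $f:\bool^n\to\bool$ and $C=\PCC(f_\land)$, we have $\ADT(f)=O(C^3\cdot\log n)$.
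\end{theorem}

These imply Theorems 1.1, 1.2 and 1.3 of~\cite{KLMY}, respectively. Figure~\ref{fig:bounds} compares the bounds.

\begin{figure}[ht]
\centering
\begin{tabular}{lll}
\toprule
Quantity & Bound in~\cite{KLMY} & This paper\\
\midrule
Hitting set for $\M(f)$ & $\log^5 r$ & $\log^3 r$\\
$\ADT(f)$ and $\PCC(f_\land)$ & $\log^5 r\cdot\log n$ & $\log^3 r\cdot\log n$\\
$\ADT(f)$ in terms of $C$ & $C^3\log n$ & $C^3\log n$\\
$\FMBS(f)$ & $\log^4 r$ & $\log^2 r$\\
Hitting set when $f$ takes $q$ values & $q^4\log^5 r$ & $q^2\log^3 r$\\
\bottomrule
\end{tabular}
\caption{Upper bounds up to constant factors, with $r=\spar(f)$ and $C=\PCC(f_\land)$.}
\label{fig:bounds}
\end{figure}

\subsection{Proof overview}

It is enough to find one variable that lies in a $1/K(r)$ fraction of the monomials, since we can then set it to $0$ and repeat. Suppose that no variable lies in more than a $p$ fraction. Draw $k\approx1/(4p)$ random monomials, shrink each to a minimal one, and call the results $w_1,\dots,w_k$. Consider
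\[
g(y)=f\Big(\bigcup_{i:\,y_i=1}w_i\Big),\qquad y\in\bool^k .
\]
By minimality, $g$ is sensitive to all $k$ coordinates at the origin, so $\deg(g)\ge\sqrt k$. On the other hand, each monomial of $f$ becomes a function of $y$ that has degree at least $d$ with probability at most $2^{-d}$. There are only $r$ monomials, so $\deg(g)\le\log r$ for some outcome. Hence $k\le\log^2 r$.

The simplification comes from letting the sets $w_i$ overlap. In~\cite{KLMY} they are first made disjoint, which is the purpose of the rounding argument and the source of its quadratic loss. We need no rounding, no duality and no separate degree reduction, and we never move away from the all-zero input.

Several ingredients are borrowed. Minimal monomials, sampling from a smooth distribution, and the greedy step all appear in~\cite{KLMY}. Bounding the number of disjoint blocks by passing to a low-degree function goes back to~\cite{BW}, and the bound of sensitivity by degree is due to Nisan and Szegedy~\cite{NS}. The step that we add is Lemma~\ref{lem:cover}. It resembles H\aa stad's switching lemma~\cite{Has}, in that it gives an exponential tail for the complexity of a random CNF, whatever its number of clauses.

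\subsection{Generalizations}

The same argument applies to functions with few values. It also bounds $\FMBS$ directly, which addresses the question of~\cite{BJKM}. Smooth distributions are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:general}
Suppose that $f:\bool^n\to\R$ has sparsity $r\ge1$ and takes at most $q$ values. Put $K'=4(q-1)^2\log^2 r+4$.
\begin{enumerate}
\item If a $p$-smooth distribution is supported on $\{w: f(w)\ne f(0^n)\}$, then $1/p<K'$.
\item $\M(f)$ has a hitting set of size at most $1+K'\ln r=O(q^2\log^3 r)$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We treat a vector in $\bool^n$ and its support as the same object. Each $f:\bool^n\to\R$ has a unique expansion
\[
f(x)=\sum_{s\subseteq[n]}\alpha_s\prod_{j\in s}x_j=\sum_{s\subseteq x}\alpha_s .
\]
Then $\spar(f)=|\{s:\alpha_s\ne0\}|$ and $\M(f)=\{s\ne\emptyset:\alpha_s\ne0\}$. The degree $\deg(f)$ is the largest size of a set in $\M(f)$, and is $0$ if $f$ is constant.

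Fixing $x_j=0$ deletes exactly the monomials that contain $j$. Fixing $x_j=1$ replaces each monomial $s$ by $s\setminus\{j\}$, after which terms may merge or cancel. Neither operation increases $\spar(f)$ or $|\M(f)|$.

\subsection{Smooth distributions and cover functions}

As in~\cite{KLMY}, a distribution $\D$ on subsets of $[n]$ is \emph{$p$-smooth} if $\Pr_{w\sim\D}[j\in w]\le p$ for every $j\in[n]$.

\begin{definition}[Cover function]
Given $s,w_1,\dots,w_k\subseteq[n]$, the \emph{cover function} of $s$ with respect to $w_1,\dots,w_k$ is the function $\cov_s:\bool^k\to\bool$ with
\[
\cov_s(y)=1\iff s\subseteq\bigcup_{i:\,y_i=1}w_i .
\]
\end{definition}

\begin{example}
Take $s=\{1,2\}$ and $w_1=\{1\}$, $w_2=\{1,2\}$, $w_3=\{2\}$. Then
\[
\cov_s=(y_1\lor y_2)\land(y_2\lor y_3)=y_2+y_1y_3-y_1y_2y_3 .
\]
The element $1$ lies only in $w_1$ and $w_2$, and every monomial contains $y_1$ or $y_2$. This is the observation behind Lemma~\ref{lem:cover}.
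\end{example}

\subsection{Sensitivity and degree}

Markov's inequality states that a real polynomial of degree at most $d$ that maps $[-1,1]$ into $[-1,1]$ has derivative at most $d^2$ in absolute value on that interval (see~\cite{Che}). By an affine change of argument and value, the same holds with $[0,1]$ in place of $[-1,1]$. We recall a standard consequence, in which $e_i$ is the $i$-th unit vector.

\begin{claim}[\cite{NS,Tal}]\label{clm:markov}
If $g:\bool^k\to\bool$ satisfies $g(e_i)\ne g(0^k)$ for all $i\in[k]$, then $k\le\deg(g)^2$.
\end{claim}

\begin{proof}
Replacing $g$ by $1-g$ if needed, assume that $g(0^k)=0$. Then each $y_i$ has coefficient $1$ in the polynomial of $g$, so $P(t)=g(t,\dots,t)$ has $P'(0)=k$. For $t\in[0,1]$, the value $P(t)$ is the mean of $g$ on independent bits of mean $t$, and so lies in $[0,1]$. Apply Markov's inequality to $P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

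We state two lemmas, deduce the theorem, and then prove the lemmas. The first does not involve $f$.

\begin{lemma}\label{lem:cover}
Let $w_1,\dots,w_k$ be independent samples from a $p$-smooth distribution. For every $s\subseteq[n]$ and every integer $d\ge0$,
\[
\Pr[\deg(\cov_s)\ge d]\le(2pk)^d .
\]
\end{lemma}

The second follows from the first by a union bound.

\begin{lemma}\label{lem:popular}
If $f:\bool^n\to\bool$ is non-constant and $\spar(f)\le r$, then some $j\in[n]$ lies in more than a $1/K(r)$ fraction of the sets in $\M(f)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
While the function is non-constant, fix to $0$ the variable given by Lemma~\ref{lem:popular}. At the end no non-constant monomial survives, so the fixed variables form a hitting set. If there is an $h$-th step, then some non-constant monomial survived the first $h-1$ steps. Thus
\[
1\le r\,(1-1/K(r))^{h-1}\le r\,e^{-(h-1)/K(r)},
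\]
and so $h\le1+K(r)\ln r$.
\end{proof}

\subsection{Low degree from smoothness}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We use induction on $d$, for all $s$ and $k$ at once. For $d=0$ the bound is $1$. Let $d\ge1$. If $s=\emptyset$ or $k=0$ then $\cov_s$ is constant, so assume otherwise and fix an element $j\in s$.

If we set $y_i=0$ for all $i$ with $j\in w_i$, then $j$ cannot be covered and $\cov_s$ vanishes identically. So every monomial of $\cov_s$ contains a variable $y_i$ with $j\in w_i$. Suppose that $\deg(\cov_s)\ge d$, and take such a variable $y_i$ in a monomial of top degree. Since
\[
\cov_s=\cov_s|_{y_i=0}+y_i\cdot\big(\cov_s|_{y_i=1}-\cov_s|_{y_i=0}\big),
\]
one of the restrictions $\cov_s|_{y_i=0}$ and $\cov_s|_{y_i=1}$ has degree at least $d-1$.

Now fix $i$. The event $j\in w_i$ has probability at most $p$. Condition on any value of $w_i$. The two restrictions are then the cover functions of the fixed sets $s$ and $s\setminus w_i$ with respect to the other $k-1$ samples, which are independent of $w_i$. By induction, each has degree at least $d-1$ with probability at most $(2pk)^{d-1}$. A union bound over $i$ and the two restrictions gives
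\[
\Pr[\deg(\cov_s)\ge d]\le k\cdot p\cdot 2\,(2pk)^{d-1}=(2pk)^d.\qedhere
\]
\end{proof}

\subsection{A popular variable from sparsity}

\begin{proof}[Proof of Lemma~\ref{lem:popular}]
Let $p>0$ be the largest fraction of the sets in $\M(f)$ that share an element. Choose $s\in\M(f)$ uniformly, and let $w$ be an inclusion-minimal member of $\M(f)$ contained in $s$. The distribution $\D$ of $w$ is $p$-smooth because $w\subseteq s$. By minimality, $f(w)=\alpha_\emptyset+\alpha_w\ne f(0^n)$.

Put $k=\lfloor1/(4p)\rfloor$, draw $w_1,\dots,w_k$ independently from $\D$, and define the boolean function
\[
g(y)=f\Big(\bigcup_{i:\,y_i=1}w_i\Big)=\sum_{s:\,\alpha_s\ne0}\alpha_s\,\cov_s(y).
\]
Let $d=\lfloor\log r\rfloor+1$. By Lemma~\ref{lem:cover}, each of the at most $r$ terms has degree at least $d$ with probability at most $2^{-d}<1/r$. So there is an outcome with $\deg(g)\le\log r$. Also $g(e_i)=f(w_i)\ne f(0^n)=g(0^k)$ for every $i$, so Claim~\ref{clm:markov} gives $k\le\log^2 r$. Therefore $1/p<4(k+1)\le K(r)$.
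\end{proof}

\section{Corollaries in communication complexity}

The reductions in this section are known~\cite{BW,LM,KLMY}. We prove them to keep the paper self-contained.

\subsection{Preliminaries}

\begin{claim}\label{clm:basic}
Every $f:\bool^n\to\bool$ satisfies $\rank(f_\land)=\spar(f)$ and $\PCC(f_\land)\le2\,\ADT(f)$.
\end{claim}

\begin{proof}
Let $Z_{x,s}=1$ if $s\subseteq x$, and $Z_{x,s}=0$ otherwise. With the sets ordered by size, $Z$ is triangular with unit diagonal. The matrix of $f_\land$ is $Z\,\mathrm{diag}(\alpha_s)\,Z^\top$, which gives the rank. To answer an AND query on $x\land y$, each player announces the answer on their own input.
\end{proof}

The \emph{$0$-depth} of an ordinary decision tree is the largest number of answers $0$ on a path from the root to a leaf.

\begin{claim}[\cite{LM}]\label{clm:search}
If $f$ has a decision tree of $0$-depth at most $h$ that repeats no variable on a path, then $\ADT(f)\le h\lceil\log(n+1)\rceil$.
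\end{claim}

\begin{proof}
We simulate the tree in rounds. From the current internal node, list the at most $n$ variables queried along the path of answers $1$. Binary search on the ANDs of prefixes of this list finds the first variable equal to $0$, or shows that there is none, with at most $\lceil\log(n+1)\rceil$ queries. We then either cross a $0$-edge or reach a leaf. Round $a$ starts at an internal node reached through $a-1$ answers $0$, and that node has a $0$-edge of its own. Hence $a\le h$.
\end{proof}

\subsection{The log-rank conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:logrank}]
By Claim~\ref{clm:basic}, $\spar(f)=r$. Build a decision tree that, while the restricted function is non-constant, queries the variable given by Lemma~\ref{lem:popular}. The lemma applies at every internal node because restrictions do not increase sparsity. An answer $0$ multiplies the number of non-constant monomials by at most $1-1/K(r)$, and an answer $1$ does not increase it. As in the proof of Theorem~\ref{thm:main}, a path has at most $1+K(r)\ln r$ answers $0$. Claims~\ref{clm:search} and~\ref{clm:basic} give the two bounds.
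\end{proof}

\subsection{Lifting AND-functions}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
A protocol of cost $C$ partitions the matrix of $f_\land$ into at most $2^C$ monochromatic rectangles, so $\rank(f_\land)\le2^C$. Apply Theorem~\ref{thm:logrank}.
\end{proof}

In~\cite{KLMY} the exponent $3$ in this theorem needed a further argument, based on the communication lower bound for unique disjointness.

\section{Generalizations to non-boolean functions}

We pass from $q$ values to two by interpolation, as in~\cite{KLMY}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For the first part, define $k$ and $g$ from the given distribution as in the proof of Lemma~\ref{lem:popular}, and fix an outcome with $\deg(g)\le\log r$. That step did not use the range of $f$. Let $\varphi$ be a polynomial of degree at most $q-1$ that sends $f(0^n)$ to $0$ and every other value of $f$ to $1$. Then $\varphi\circ g$ is boolean, has degree at most $(q-1)\log r$, and satisfies the hypothesis of Claim~\ref{clm:markov}. So $k\le(q-1)^2\log^2 r$, and $1/p<4(k+1)\le K'$.

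For the second part, suppose that $f$ is non-constant and apply the first part to the distribution on minimal monomials from the proof of Lemma~\ref{lem:popular}. This gives a variable in more than a $1/K'$ fraction of $\M(f)$. Restrictions enlarge neither the range nor the sparsity, so the proof of Theorem~\ref{thm:main} goes through with $K'$ in place of $K(r)$.
\end{proof}

The measure $\FMBS(f)$ is the largest value of $1/p$ in the first part, taken over all restrictions of $f$ that fix some variables to $1$. For boolean $f$ we therefore get $\FMBS(f)<K(r)$.

\section{Discussion}

\subsection{The exponent}

Any further gain in Theorem~\ref{thm:main} would have a consequence for the certificate complexity $\mathrm{C}(f)$ of boolean functions. The following argument adapts one that~\cite{BJKM} gave for $\MBS$.

\begin{claim}
If Theorem~\ref{thm:main} holds with the bound $O(\log^\beta r)$, then $\mathrm{C}(f)=O(\deg(f)^\beta)$ for all boolean $f$.
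\end{claim}

\begin{proof}
Fix an input $a$, and let $f'(x)=f(x\oplus a)$ and $d=\deg(f')=\deg(f)$. The monomial coefficients of $f'$ are integers, so its Fourier coefficients are multiples of $2^{-d}$. By Parseval's identity at most $4^d$ of them are nonzero. Each of the corresponding characters expands into at most $2^d$ monomials, so $\spar(f')\le8^d$. Fixing a hitting set for $\M(f')$ to $0$ makes $f'$ constant, so this set is a certificate for $f$ at $a$.
\end{proof}

Pabbaraju~\cite{Pab} constructed functions with $\mathrm{C}(f)=\Omega(\deg(f)^2)$, so the optimal exponent lies between $2$ and $3$. An exponent below $3$ would improve the bound $\mathrm{C}(f)=O(\deg(f)^3)$ that follows from Midrijanis~\cite{Mid}, which to our knowledge is the best available.

\subsection{What the argument does not give}

The factor $\log n$ enters only through the binary search in Claim~\ref{clm:search}. We do not remove it, so the conjecture of~\cite{KLMY} that $\ADT(f)$ is polylogarithmic in $\spar(f)$ is not settled here. Also, our proof bypasses the inequality $\FMBS=O(\MBS^2)$ and does not reprove it. That inequality holds for all real-valued functions, and the results of~\cite{KLMY} on arbitrary polynomials and set systems still rest on it.

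\end{document}
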